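\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\bf C}}
\renewcommand{\P}{{\bf P}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\G}{{\bf G}}
\newcommand{\F}{{\bf F}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\IC}{IC}
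\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\real}{Re}
\newcommand{\demph}[1]{{\sl #1}}

\title{Coamoebas of Euler discriminants and dual varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nilsson and Passare showed that the coamoeba of a reduced $A$-discriminant in two variables
and a zonotope together cover the torus a constant number of times, and Passare and Sottile
explained this through homology. Their theorem concerns toric varieties of codimension two.
We extend it to all subvarieties of an algebraic torus, with no restriction on codimension or
singularities. The closed coamoeba of the Euler discriminant is then detected by one Betti
number of the part of the variety lying over a translated zonotope. We also treat the dual of
an arbitrary projective variety, and prove a Carath\'eodory theorem for dual varieties which
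expresses their coamoebas in terms of those of low-dimensional sections.
\end{abstract}

\maketitle

\section*{Introduction}

The coamoeba of a subvariety of an algebraic torus is the set of arguments of its points.
When the subvariety is the singular locus of a system of differential equations, the complement
of the closed coamoeba records the sectors that are free of singularities. For
$A$-hypergeometric systems, such sectors are used to compute monodromy by means of
Mellin--Barnes integrals~\cite{Beukers}.

Let $A$ be a set of $N{+}1$ points that affinely generate $\Z^n$, and let $B\subset\Z^d$ be its
Gale dual, where $d=N-n$. Write $D_B\subset(\C^*)^d$ for the reduced $A$-discriminant and $Z_B$
for the Minkowski sum of the segments $[0,\pi\bb]$ for $\bb\in B$. The following result is due
to Nilsson and Passare~\cite{NP}. Passare and Sottile~\cite{PS} gave a topological proof and
extended it to multisets $B$.

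\begin{itheorem}\label{T:NP}
When $d=2$, the coamoeba of $D_B$, counted with the multiplicities of the argument map, and
the image of $Z_B$ add up to the cycle $n!\vol(A)[\T^2]$ in the compact torus $\T^2$.
\end{itheorem}

For arbitrary $d$, Forsg{\aa}rd and Johansson~\cite{FJ} matched the interior points of $Z_B$
over a given phase with the regions in which all terms of a polynomial lie in a half plane.
Berkesch, Forsg{\aa}rd, and Passare~\cite{BFP} related the Euler--Mellin integrals of those
regions to Mellin--Barnes integrals. Nisse and Sottile~\cite{NS24} gave a partial description
of the phase limit set of $D_B$, and conjectured that it contains the coamoeba when $d\geq3$.
All of this work is about the toric variety of $A$, which has codimension $d$ in $\P^N$, and it
relies on Gale duality.

We show that Theorem~\ref{T:NP} requires neither codimension two nor a toric variety. Let $U$ be
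a closed subvariety of pure dimension $n$ in the dense torus of $\P^N$, and suppose for the
moment that $U$ is smooth. The volume is replaced by the number
$d_U:=(-1)^n\chi(U\sm H)$, where $H$ is a general hyperplane. The discriminant is replaced by the
\demph{Euler discriminant} $D_U$, which is the set of hyperplanes for which this number
drops~\cite{Esterov,FMT,MH}. For $\theta\in\T^N$, consider the points $x\in U$ such that the
numbers $e^{\sqrt{-1}\theta_i}x_i$ all lie in a closed sector of a fixed angle slightly less
than $\pi$. This is the part of $U$ over a translated zonotope, and we let $z_U(\theta)$ be its
$n$th Betti number with compact supports. Let $a_U(\theta)$ be the dimension of the space
spanned by the twisted vanishing cycles of those points of $D_U$ whose argument is near
$\theta$. When $U$ is singular, we use intersection cohomology in these definitions.

\begin{itheorem}\label{T:main}
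For every $U$ and every $\theta\in\T^N$, we have
\[
   a_U(\theta)+z_U(\theta)\ =\ d_U\,.
\]
Both terms are nonnegative, and $a_U(\theta)>0$ if and only if $\theta$ lies in the closed
coamoeba of $D_U$. Thus $z_U\leq d_U$, with equality exactly on the complement of the closed
coamoeba.
\end{itheorem}

When $U$ is a subtorus, $z_U$ counts points of $Z_B$, and in codimension two we recover
Theorem~\ref{T:NP}. For other varieties there is a new symmetry. Coordinatewise inversion
preserves the zonotope, although it does not respect hyperplanes. It follows that
$a_{U^{-1}}(\theta)-a_U(-\theta)$ is constant.

The Euler discriminant usually has several components. Our second result is about the dual
variety $X^\vee$ of a projective variety $X$ by itself. Its \demph{defect} is
$\delta:=N-1-\dim X^\vee$.

\begin{itheorem}\label{T:dual}
For every irreducible variety $X\subsetneq\P^N$, the coamoeba of $X^\vee$ and the zonotope chain
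of $X$, with multiplicities given by Euler obstructions, add up to a multiple of\/ $[\T^N]$.
If $X$ is smooth, then $\theta$ lies outside the closed coamoeba of $X^\vee$ if and only if the
union of the hyperplane sections of $X$ with argument near $\theta$ is homotopy equivalent,
by inclusion, to a general one of them.
\end{itheorem}

Theorems~\ref{Th:Plucker} and~\ref{Th:criterion} are the precise statements, and the latter also
covers singular $X$. The multiplicities in the first assertion may vanish on an open subset of
the coamoeba (Example~\ref{Ex:resultant}), which is why the second is needed.

Finally, we show that the behavior conjectured by Nisse and Sottile is not peculiar to toric
varieties.

\begin{itheorem}\label{T:structure}
\ \begin{enumerate}
\item Let $U$ be irreducible of codimension at least two, and not a coset of a subtorus of
 codimension two. Then the closed coamoeba of its reduced Euler discriminant equals its phase
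 limit set.
\item Let $X\subsetneq\P^N$ be irreducible of dimension $n$ and defect $\delta$. If a convex
 combination of linear forms lies in the cone over $X^\vee$, then so does a convex combination
 of at most $n+\delta+3$ of them.
\end{enumerate}
\end{itheorem}

The bound in (2) is attained with $\delta=0$ in every dimension. Applied to a subtorus, (1) is
a statement about the principal $A$-determinant. We do not settle the conjecture of~\cite{NS24}
for its single factor $D_B$.

Our method is to apply a Radon transform to sheaves on the variety and to compute the cohomology
of the result over a convex cone of hyperplanes. The transform is due to
Brylinski~\cite{Brylinski} and, for constructible functions, to Viro~\cite{Viro} and
Ernstr\"om~\cite{Ernstrom}. The computation is modeled on the way that the Fourier--Sato
transform exchanges a convex cone with its polar~\cite[\S~3.7]{KS}.

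Section~\ref{S:one} contains this convex geometry and the facts we use about sheaves.
In Section~\ref{S:two} we define the two chains of a variety, prove Theorem~\ref{T:main}, and
deduce Theorem~\ref{T:NP}. Theorem~\ref{T:dual} is proved in Section~\ref{S:three} and
Theorem~\ref{T:structure} in Section~\ref{S:four}.

\section{Coamoebas and sheaves on tori}\label{S:one}

Let $x=[x_0:\dotsb:x_N]$ be coordinates on $\P^N$ and $c=[c_0:\dotsb:c_N]$ coordinates on the
dual space $\check\P^N$, and set $\langle c,x\rangle:=\sum c_ix_i$. The hyperplanes defined by
$c$ and $x$ are $c^\perp\subset\P^N$ and $x^\perp\subset\check\P^N$; we also write $x^\perp$ for
the corresponding subspace of $\C^{N+1}$. Let $\G\subset\P^N$ and $\check\G\subset\check\P^N$
be the dense tori. Each has an argument map $\Arg$ to $\T^N$, the quotient of
$(\R/2\pi\Z)^{N+1}$ by its diagonal. The \demph{closed coamoeba} of a variety is the closure of
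the image under $\Arg$ of its part in the torus. It is the union of the coamoeba and the
\demph{phase limit set}, which consists of the limits of arguments of sequences in the variety
that leave every compact subset of the torus~\cite{NS13}.

The Minkowski sum of the segments $[0,\pi\be_i]$ in the universal cover
$\R^{N+1}/\R(1,\dotsc,1)$ of $\T^N$ is the centrally symmetric zonotope
\[
   Z\ :=\ \{\varphi\mid |\varphi_i-\varphi_j|\leq\pi\mbox{ for all }i,j\}\,.
\]
Write $Z^\circ$ for its interior. For $0<t<1$, the dilate $tZ$ embeds in $\T^N$.
Given $\theta\in\T^N$, with a chosen lift to $\R^{N+1}$, and $0<\epsilon<1$, define
\begin{align*}
  C\ &:=\ \{c\in(\C^*)^{N+1}\mid |\arg c_i-\theta_i|<\epsilon\pi/2\mbox{ for all }i\}\,,\\
  W\ &:=\ \Arg^{-1}(\theta+\epsilon Z^\circ)\ \subset\ \check\G\,,\\
  K\ &:=\ \{x\in\P^N\mid\mbox{the }e^{\sqrt{-1}\theta_i}x_i
        \mbox{ lie in a closed sector of angle }(1-\epsilon)\pi\}\,.
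\end{align*}
We write $W(\theta,\epsilon)$ and $K(\theta,\epsilon)$ when the parameters matter. The set $C$
is an open convex cone, and $W$ is its image in $\check\P^N$. The set $K$ is compact, and
$K\cap\G=\Arg^{-1}(-\theta+(1-\epsilon)Z)$. Both $W$ and $K\cap\G$ are contractible.

We will repeatedly use the following observation. Let $S$ be a paracompact space and
$E\subset S\times\R^m$. If $E\to S$ has convex fibers and has a continuous section near every
point of $S$, then it is a homotopy equivalence. Indeed, a partition of unity gives a global
section, and $E$ retracts linearly onto it.

\begin{lemma}\label{L:polar}
A point $x\in\P^N$ lies in $K$ if and only if $x^\perp$ is disjoint from $W$. If $x\notin K$,
then $W\cap x^\perp$ is contractible, and both maps
\[
   W\sm x^\perp\ \longleftarrow\ C\sm x^\perp\ \xrightarrow{\ \langle\,\cdot\,,x\rangle\ }\ \C^*
\]
are homotopy equivalences.
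\end{lemma}

\begin{proof}
The image $\langle C,x\rangle\subset\C$ is the Minkowski sum of the open sectors of angle
$\epsilon\pi$ bisected by the nonzero numbers $e^{\sqrt{-1}\theta_i}x_i$. This is an open convex
cone, so it either lies in an open half plane or equals $\C$. The first case occurs exactly when
$x\in K$. In the second, the two displayed maps and the map $C\cap x^\perp\to W\cap x^\perp$ are
surjective submersions with convex fibers, and $C\cap x^\perp$ is convex.
\end{proof}

For a semialgebraic function $f$ with finitely many integer values, $\int f\,d\chi$ is its
integral with respect to the compactly supported Euler characteristic. This integral satisfies
Fubini's theorem~\cite{Viro}. Such a function on $\T^N$ also defines an $N$-chain, in which each
open region where $f$ is constant has that constant as its multiplicity.

Our references for constructible sheaves are~\cite{Dimca,KS,Schurmann}. Complexes on varieties
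are algebraically constructible unless they are defined by semialgebraic conditions. We use the
following standard facts, which hold over any coefficient field.
\begin{itemize}
\item[(a)] (Artin vanishing.) If $q$ is an affine morphism and $P$ is perverse, then $Rq_!P$
 lies in perverse degrees $\geq0$ and $Rq_*P$ in perverse degrees $\leq0$.
\item[(b)] A simple perverse sheaf is the intersection complex of a local system $V$ on a smooth
 dense open subset $j\colon Y^\circ\to Y$ of an irreducible variety. Its lowest cohomology sheaf
 is $j_*V$, in degree $-\dim Y$.
\item[(c)] (Local index theorem.) If $P$ is perverse on a smooth variety, the Euler
 characteristic of its stalks has a unique expression
 $\sum_Y m_Y(P)(-1)^{\dim Y}\Eu_Y$. The sum is over irreducible subvarieties, and $\Eu_Y$ is
 the local Euler obstruction, which is $1$ at smooth points of $Y$ and $0$ off $Y$. The
 multiplicities $m_Y(P)$ are nonnegative and additive in exact sequences. They vanish unless $Y$
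 is the closure of a stratum, for any Whitney stratification adapted to $P$. The sheaf $P$ is
 locally constant away from the proper subvarieties $Y$ with $m_Y(P)>0$.
\end{itemize}

For $\lambda\in(\C^*)^{N+1}$, let $L_\lambda$ be the complex local system of rank one on
$(\C^*)^{N+1}$ with monodromy $\lambda_i$ around the $i$th coordinate hyperplane. The next lemma
is a form of the generic vanishing theorem of Gabber and Loeser~\cite{GL}.

\begin{lemma}\label{L:clean}
Suppose we are given finitely many varieties $S$, each with a complex $E$ of sheaves of complex
vector spaces on $(\C^*)^{N+1}\times S$, and write $q$ for the projection to $S$. Then there is
a $\lambda$ with $\lambda_0\dotsb\lambda_N\neq1$ such that all the maps
$Rq_!(E\otimes L_\lambda)\to Rq_*(E\otimes L_\lambda)$ are isomorphisms.
\end{lemma}

\begin{proof}
First consider one factor $\C^*$, with the inclusion $j\colon\C^*\times S\to\P^1\times S$. The
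restriction of $Rj_*(E\otimes L_\lambda)$ to $\{0,\infty\}\times S$ is a shift of the cone of
$\lambda^{\pm1}T-1$, where $T$ is the monodromy on the nearby cycles of $E$. By
constructibility, $T$ has only finitely many eigenvalues on all the stalks together. So for all
but finitely many $\lambda$, we have $j_!(E\otimes L_\lambda)=Rj_*(E\otimes L_\lambda)$. This
gives the isomorphism, as $\P^1$ is compact. In general, project away the factors one at a time,
using the projection formula. Each step excludes finitely many values of the next $\lambda_i$,
and the condition on the product excludes one more value of the last.
\end{proof}

\section{The coamoeba and zonotope chains of a variety}\label{S:two}

Let $U\subset\G$ be a closed subvariety of pure dimension $n$, and let $F:=\IC(U)$ be its
intersection complex with complex coefficients. This is a self-dual perverse sheaf on $\G$, and
it equals $\C_U[n]$ when $U$ is smooth. We construct from $F$ a sheaf on $\check\G$ whose
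singularities form the Euler discriminant, and then compute its cohomology over $W$ in two ways.

For $c\in\check\G$, set
\[
   d_U(c)\ :=\ \sum_j(-1)^j\dim H^j_c(\G\sm c^\perp,F)\,.
\]
Let $d_U$ be its value at a general point and put $\mu(c):=d_U-d_U(c)$. The \demph{Euler
discriminant} is $D_U:=\{c\in\check\G\mid\mu(c)\neq0\}$.

Let $\Omega:=\{(x,c)\in\G\times\check\G\mid\langle c,x\rangle\neq0\}$, with projections $p$ to
$\G$ and $q$ to $\check\G$. The functions $y_i:=c_ix_i/\langle c,x\rangle$ and the map $q$
identify $\Omega$ with the closed subvariety of $(\C^*)^{N+1}\times\check\G$ where $\sum y_i=1$.
Set $L:=y^*L_\lambda$ and
\[
   \calH\ :=\ Rq_!(p^*F\otimes L)\,.
\]
Its stalk at $c$ is $R\Gamma_c(\G\sm c^\perp,F\otimes L)$, which has Euler characteristic
$d_U(c)$. For families of local complete intersections, Matsubara-Heo~\cite{MH} proved that the
Euler discriminant has pure codimension one and is the singular locus of the corresponding
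$D$-module. We need the following version of this.

\begin{lemma}\label{L:sheaf}
There is a $\lambda$ with $\lambda_0\dotsb\lambda_N\neq1$ for which the following hold. The set
$D_U$ is a proper closed subvariety, $\calH$ is a sheaf in degree $0$ which restricts to a local
system $V$ of rank $d_U$ on $\check\G\sm D_U$, and $\calH=j_*V$, where $j$ is the inclusion of
$\check\G\sm D_U$.
\end{lemma}

\begin{proof}
Choose Whitney stratifications of $\P^N\times\check\G$, adapted to $\Omega$ and $p^*F$, and of
$\check\G$, with connected strata, which make the projection a stratified map. Let $\calH'$ be
defined as $\calH$ is, but with $L^{-1}$ in place of $L$. By Thom's isotopy lemma, the cohomology
sheaves of $\calH$ and $\calH'$ are locally constant on the strata of $\check\G$, for every
$\lambda$. Pick a point in each stratum. Apply Lemma~\ref{L:clean} to $p^*F$ and to its
restrictions to the fibers over these points.

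At a chosen point $c$, the cohomology of $F\otimes L$ on the affine variety $\G\sm c^\perp$
agrees with its compactly supported cohomology. By (a), both are concentrated in degree $0$, and
by duality the same holds for $F\otimes L^{-1}$. Thus $\calH$ and $\calH'$ are sheaves, and
$\dim\calH_c=d_U(c)$ for all $c$. Since also $\calH=Rq_*(p^*F\otimes L)$, it is the Verdier dual
of $\calH'[2N]$.

Let $i\colon Y\to\check\G$ be a proper closed subvariety. Then $i^!\calH$ is the Verdier dual of
$i^*\calH'[2N]$, so it lies in degrees at least $2N-2\dim Y\geq2$. Hence $\calH$ is the underived
direct image of its restriction to $\check\G\sm Y$. Take $Y$ to be the complement of the open
stratum. Then each stalk $\calH_c$ is the space of invariants of the local monodromy at $c$.
So $d_U(c)=d_U$ if and only if $\calH$ is a local system near $c$. Consequently $D_U$ is a closed
union of strata, and taking $Y=D_U$ completes the proof.
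\end{proof}

Fix such a $\lambda$.

\begin{definition}\label{D:chains}
Given $\theta$ and $\epsilon$, the fundamental group of the connected manifold $W\sm D_U$ acts on
a stalk of $V$. Let $a_U(\theta,\epsilon)$ be the dimension of the span of the vectors
$\gamma v-v$, where $\gamma$ runs over this group and $v$ over the stalk. As $W$ is simply
connected, the group is generated by meridians of $D_U$, so this is the span of the vanishing
cycles of $D_U\cap W$. Also set
\[
   z_U(\theta,\epsilon)\ :=\ \dim H^0_c(K\cap\G,F)\,,
\]
which is $\dim H^n_c(U\cap K,\C)$ when $U$ is smooth. Let $a_U(\theta)$ and $z_U(\theta)$ be the
values of these numbers for all small $\epsilon$. The \demph{coamoeba chain}
$\overline{\calA_U}$ and the \demph{zonotope chain} $Z_U$ are the chains in $\T^N$ with
multiplicities $a_U$ and $z_U$.
\end{definition}

The sets $K(\theta,\epsilon)$ form a semialgebraic family with parameters
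$e^{\sqrt{-1}\theta}$ and $e^{\sqrt{-1}\pi\epsilon}$. By semialgebraic triviality,
$z_U(\theta,\epsilon)$ is a semialgebraic function of those parameters. Thus $z_U(\theta)$ is
well defined and semialgebraic. The next theorem shows that the same is true of $a_U(\theta)$,
and that it does not depend on $\lambda$.

\begin{theorem}\label{Th:cycle}
For all $\theta$, $\epsilon$, and $j$, there is an isomorphism
\begin{equation}\label{Eq:iso}
   H^{2N+j}_c(W,\calH)\ \simeq\ H^j_c(K\cap\G,F)\,.
\end{equation}
We have $a_U(\theta,\epsilon)+z_U(\theta,\epsilon)=d_U$, and $a_U(\theta,\epsilon)=0$ if and only
if $W$ is disjoint from $D_U$. In particular, $\overline{\calA_U}+Z_U=d_U[\T^N]$. Furthermore,
\begin{equation}\label{Eq:Euler}
   \int_W\mu\,d\chi\ +\ \sum_j(-1)^j\dim H^j_c(K\cap\G,F)\ =\ d_U\,.
\end{equation}
\end{theorem}

The sets $\theta+\epsilon Z^\circ$ form a basis of neighborhoods of $\theta$, so this implies
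Theorem~\ref{T:main}. For general $\theta$ and small $\epsilon$, semialgebraic triviality shows
that the first term of~\eqref{Eq:Euler} is $(-1)^N$ times the integral of $\mu$ over
$\Arg^{-1}(\theta)$. It is therefore a weighted count of the fiber of $D_U\to\T^N$.

\begin{example}\label{Ex:toric}
Let $B=\{\bb_0,\dotsc,\bb_N\}$ be Gale dual to $A$, and let $U$ be the kernel of the homomorphism
$\beta\colon\G\to(\C^*)^d$ given by $x\mapsto\prod x_i^{\bb_i}$. This is the dense orbit of the
toric variety of $A$. We have $d_U=n!\vol(A)$ by Kouchnirenko's theorem~\cite{Kouchnirenko}, and
$D_U$ is the zero set of the principal $A$-determinant~\cite{Esterov}.

The set $U\cap K$ is the product of $\R^n$ with
\[
  \Bigl\{\varphi\in(1-\epsilon)Z\ \Big|\ \sum\varphi_i\bb_i\equiv\sum\theta_i\bb_i
      \mod 2\pi\Z^d\Bigr\}\,.
\]
The map $\varphi\mapsto\sum\varphi_i\bb_i$ carries $Z$ onto $Z_B$. So the displayed set is a
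disjoint union of compact convex sets, one for each point of $(1-\epsilon)Z_B$ above
$\overline\theta:=\sum\theta_i\bb_i\in\T^d$. Thus $z_U(\theta)$ is the number of interior points
of $Z_B$ above $\overline\theta$, and the groups~\eqref{Eq:iso} vanish for $j\neq0$.
By~\eqref{Eq:Euler}, $a_U(\theta)=\int_W\mu\,d\chi$ for small $\epsilon$.

Now let $d=2$, with $D_B$ a curve. Apart from the discriminant, the factors of the principal
$A$-determinant are monomials and the binomial discriminants of circuits~\cite[Chs.~9, 10]{GKZ}.
Their coamoebas have measure zero. At a general point of the discriminant the hyperplane section
acquires a single node, so $\mu=1$ there. For general $\theta$ and small $\epsilon$, the set
$D_U\cap W$ consists of one open cell of dimension $2N-2$ for each point of $D_B$ with argument
$\overline\theta$. Hence $a_U(\theta)$ is the number of these points, and we obtain
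Theorem~\ref{T:NP}.
\end{example}

\begin{proof}[Proof of Theorem~$\ref{Th:cycle}$]
By base change, $R\Gamma_c(W,\calH)=R\Gamma_c(q^{-1}(W),p^*F\otimes L)$. We compute this using
the projection $p$, whose fiber over $x\in\G$ is $W\sm x^\perp$.

Suppose that $x\notin K$. Every $c_i$ has a logarithm on $C$. The pullback of $L$ to
$C\sm x^\perp$ is therefore the pullback under $\langle\,\cdot\,,x\rangle$ of the local system on
$\C^*$ with monodromy $(\lambda_0\dotsb\lambda_N)^{-1}\neq1$. That local system has no homology.
By Lemma~\ref{L:polar} and Poincar\'e duality, $R\Gamma_c(W\sm x^\perp,L)=0$. By the projection
formula, the open part of $q^{-1}(W)$ lying over $\G\sm K$ contributes nothing.

By Lemma~\ref{L:polar}, the remaining closed part is the whole product $(K\cap\G)\times W$. This
is contractible, so $L$ is trivial on it. As $W\simeq\R^{2N}$, the K\"unneth formula
gives~\eqref{Eq:iso}. Taking Euler characteristics gives~\eqref{Eq:Euler}, because
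$\dim\calH_c=d_U-\mu(c)$.

Since $D_U\cap W$ has real dimension at most $2N-2$, we have
\[
   H^{2N}_c(W,\calH)\ =\ H^{2N}_c(W\sm D_U,V)\ =\ H_0(W\sm D_U,V)\,.
\]
The last group is the quotient of a stalk of $V$ by the span of the vectors $\gamma v-v$, so it
has dimension $d_U-a_U(\theta,\epsilon)$. By~\eqref{Eq:iso}, this equals $z_U(\theta,\epsilon)$.

If $W$ misses $D_U$, then $V$ is trivial on $W$ and $a_U(\theta,\epsilon)=0$. Conversely, if
$a_U(\theta,\epsilon)=0$, then $V$ is trivial on $W\sm D_U$. Then $\calH=j_*V$ is constant of
rank $d_U$ on $W$, and so $\mu$ vanishes on $W$.
\end{proof}

Let $U^{-1}$ be the image of $U$ under coordinatewise inversion. Its Euler discriminant is in
general quite different from that of $U$. For linear spaces it is the principal matroid
determinant of Matsubara-Heo and Telen~\cite{MT}.

\begin{corollary}\label{C:inverse}
For every $\theta\in\T^N$, we have $a_{U^{-1}}(\theta)-a_U(-\theta)=d_{U^{-1}}-d_U$.
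If $d_{U^{-1}}>d_U$, then the coamoeba of $D_{U^{-1}}$ is dense in $\T^N$. If $d_{U^{-1}}=d_U$,
then the closed coamoebas of $D_U$ and $D_{U^{-1}}$ are negatives of each other.
\end{corollary}

\begin{proof}
As $Z=-Z$, inversion carries $K(-\theta,\epsilon)\cap\G$ onto $K(\theta,\epsilon)\cap\G$. Thus
$z_{U^{-1}}(\theta)=z_U(-\theta)$, and we apply Theorem~\ref{T:main} to both varieties.
\end{proof}

\begin{example}
Let $N\geq2$, and let $U$ be the part in $\G$ of a line that meets the coordinate hyperplanes in
$N{+}1$ distinct points. The closure of $U^{-1}$ is a rational normal curve through the
coordinate points, and $D_{U^{-1}}$ is its dual hypersurface. Counting punctures gives $d_U=N$
and $d_{U^{-1}}=2N-1$. So $a_{U^{-1}}\geq N-1$ everywhere.

When $N=2$, the set $D_U$ consists of three binomial curves, and so $a_{U^{-1}}=1$ almost
everywhere. This agrees with a direct computation. Up to a translation, the dual conic is the
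image of a line under squaring, and the two triangles in the coamoeba of that line tile $\T^2$
once they are doubled.
\end{example}

\section{The coamoeba of a dual variety}\label{S:three}

Let $X\subsetneq\P^N$ be an irreducible variety of dimension $n$. Its dual
$X^\vee\subset\check\P^N$ is the closure of the set of hyperplanes tangent to $X$ at a smooth
point, and it has codimension $\delta+1$. To separate $X^\vee$ from the other components of a
discriminant, we work on all of $X$ and drop the local system $L$. We use the following theorem
of Ernstr\"om~\cite{Ernstrom}.

\begin{proposition}\label{P:Ernstrom}
There is an integer $e_X$ such that, for all $c\in\check\P^N$,
\[
   \int_{c^\perp}\Eu_X\,d\chi\ =\ e_X+(-1)^{n+\delta}\Eu_{X^\vee}(c)\,.
\]
\end{proposition}

\begin{theorem}\label{Th:Plucker}
For all $\theta$ and $\epsilon$, and any $c\notin X^\vee$,
\begin{equation}\label{Eq:Plucker}
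  (-1)^\delta\int_W\Eu_{X^\vee}d\chi\ +\ (-1)^n\int_K\Eu_X\,d\chi
   \ =\ (-1)^n\int_{X\sm c^\perp}\Eu_X\,d\chi\,.
\end{equation}
\end{theorem}

For small $\epsilon$, the two terms on the left are the multiplicities of the chains in
Theorem~\ref{T:dual}. The right side does not depend on $\theta$.

\begin{proof}
Integrate $\Eu_X(x)$ over the set of pairs $(x,c')\in X\times W$ with $\langle c',x\rangle=0$.
Projecting to $W$ gives $e_X+(-1)^{n+\delta}\int_W\Eu_{X^\vee}d\chi$. The fiber over $x\in X$ is
$W\cap x^\perp$. By Lemma~\ref{L:polar}, this is empty if $x\in K$, and otherwise it is a
contractible complex manifold, whose compactly supported Euler characteristic is $1$. So the
integral also equals $\int_X\Eu_X d\chi-\int_K\Eu_X d\chi$. Equate the two expressions and use
$e_X=\int_{c^\perp}\Eu_X d\chi$.
\end{proof}

\begin{example}\label{Ex:resultant}
Let $X$ be the toric variety of $A$. Each face $\Gamma$ of the convex hull of $A$ corresponds to
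an orbit, which is a subtorus in a coordinate subspace. Let $d_\Gamma$ and $z_\Gamma$ be its
volume and its zonotope multiplicity, as in Example~\ref{Ex:toric}, and let $\Eu_\Gamma$ be the
value of $\Eu_X$ on it. For small $\epsilon$, \eqref{Eq:Plucker} becomes
\begin{equation}\label{Eq:faces}
  (-1)^\delta\int_W\Eu_{X^\vee}d\chi\ =\
  \sum_\Gamma(-1)^{n-\dim\Gamma}\Eu_\Gamma\cdot\bigl(d_\Gamma-z_\Gamma(\theta)\bigr)\,.
\end{equation}

This multiplicity need not detect the coamoeba. Take $A=\{0,\dotsc,24\}\times\{0,1\}$, so that
$X$ is smooth and $X^\vee$ is the resultant of two polynomials of degree $24$. Give the
coefficients of both the arguments $\theta_0,\dotsc,\theta_{24}$, where
$\theta_{k+1}-\theta_k=\lfloor k/4\rfloor\pi/3$. For any $\varphi$, some five consecutive angles
$\theta_k+k\varphi$ increase by a common step lying in $[\pi/3,2\pi/3]$ modulo $2\pi$. So the
angles $\theta_k+k\varphi$ lie in no closed semicircle. By compactness, this remains true for
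all $\varphi$ after a small change in the fifty arguments.

For such arguments, $z_\Gamma=0$ when $\Gamma$ is the rectangle or one of its long edges. The
other faces have $d_\Gamma=z_\Gamma=1$. Thus~\eqref{Eq:faces} equals $48-24-24=0$. On the other
hand, the case $\varphi=0$ shows that the moduli of the coefficients may be chosen so that both
polynomials vanish at $1$. Hence~\eqref{Eq:faces} vanishes on an open subset of the coamoeba of
$X^\vee$.
\end{example}

The information lost in the Euler characteristic is retained by homology. Fix an algebraic
Whitney stratification of $X$ with connected strata, and let $X_1,\dotsc,X_s$ be their closures.
When $X$ is smooth, we may take $X$ as the only stratum. By Lemma~\ref{L:polar}, $X_i\sm K$ is
the union of the sections of $X_i$ by the hyperplanes in $W$.

\begin{theorem}\label{Th:criterion}
Let $c\in W$ be a point that lies on no $X_i^\vee$. The following are equivalent.
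\begin{enumerate}
\item $W$ is disjoint from every $X_i^\vee$.
\item Each inclusion $X_i\cap c^\perp\subset X_i\sm K$ is a homotopy equivalence.
\item Each of these inclusions induces an isomorphism in cohomology over $\F_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lift $c$ to $C$, and let $I_i:=\{(x,c')\in X_i\times C\mid\langle c',x\rangle=0\}$. The
projection $I_i\to X_i\sm K$ is surjective with convex fibers. It has local sections, obtained by
adjusting one coordinate of $c'$. It is therefore a homotopy equivalence. So in (2) and (3) we
may replace the given inclusion by the inclusion of the fiber of $I_i\to C$ over $c$.

If (1) holds, every hyperplane in $W$ is transverse to all strata. Then $I_i\to C$ is a proper
stratified submersion. It is a trivial fibration by Thom's isotopy lemma, as $C$ is convex. This
proves (2), and (2) implies (3).

Now assume (3), and suppose that (1) fails. Choose $X_i$ of least dimension such that
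$Y:=X_i^\vee$ meets $W$. For the rest of the proof, sheaves have coefficients in $\F_2$. Let
$\rho$ and $\check\rho$ be the projections to $\P^N$ and $\check\P^N$ from the incidence variety
$\langle c,x\rangle=0$. The Radon transform of a complex $E$ on $\P^N$ is
$\calR E:=R\check\rho_*\rho^*E[N-1]$.

We first recall from~\cite{Brylinski} why, when $E$ is perverse, the perverse cohomology
${}^pH^k(\calR E)$ is constant for $k\neq0$. The complement of the incidence variety is affine
over $\check\P^N$. By (a), the cone of the map to $\calR E$ from the constant complex
$R\Gamma(\P^N,E)[N-1]$ lies in perverse degrees $\geq0$. This settles the case $k<0$. The case
$k>0$ follows since $\calR$ commutes with Verdier duality. Together with
Proposition~\ref{P:Ernstrom} and biduality, this shows that
\begin{equation}\label{Eq:mult}
   m_{S^\vee}\bigl({}^pH^0(\calR E)\bigr)\ =\ m_S(E)
\end{equation}
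for every irreducible $S\subsetneq\P^N$.

Let $E_i$ be the constant sheaf on $X_i$. The composition factors of its perverse cohomology are
constructible for our stratification. One is $\IC(X_i)$, and the others are supported on smaller
strata, whose duals miss $W$. Apply $\calR$ to each factor, and list the composition factors of
the perverse cohomology of the results. By~\eqref{Eq:mult} and (c), exactly one sheaf $P$ in
this list has $m_Y(P)\neq0$, and $m_Y(P)=1$. No other proper subvariety meeting $W$ occurs in any
of them. So all the sheaves in the list other than $P$ are locally constant on $W$.

For a complex $Q$ on $\check\P^N$, let $\Phi(Q)$ be the cone of $R\Gamma(C,Q)\to Q_c$, where $Q$
is pulled back to $C$. The functor $\Phi$ preserves distinguished triangles. As $C$ is
contractible, it kills complexes that are locally constant on $W$. Thus $\Phi(P)$ is a shift of
$\Phi(\calR E_i)$. By proper base change, the latter computes the cohomology of $I_i$ relative to
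its fiber over $c$. By (3), we conclude that $\Phi(P)=0$.

The support of the simple sheaf $P$ contains $Y$, and it occurs in $P$ with multiplicity equal to
the generic rank of $P$. So the support is either $Y$ or $\check\P^N$. In the first case $P$ has
generic rank one. A local system of rank one over $\F_2$ is trivial, so by (b) the lowest
cohomology sheaf of $P$ has a section which is nonzero on $Y\cap W$. As $P_c=0$, this contradicts
$\Phi(P)=0$.

In the second case, $P$ is the intersection complex of a local system $V$ defined on an open set
containing $W\sm Y$. By (b), the vanishing of $\Phi(P)$ implies that $H^0(W\sm Y,V)\to V_c$ is
bijective. So $V$ is trivial on $W\sm Y$, and $P$ is constant on $W$. But the Euler
characteristic of the stalks of $P$ on $W$ differs from a constant by $\pm\Eu_Y$, which is not
constant on $W$. This contradiction proves (1).
\end{proof}

\section{Structure of coamoebas in higher codimension}\label{S:four}

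We show that in higher codimension these coamoebas are determined at infinity. We first use the
sheaf $\calH$ to treat Euler discriminants, and then give a direct argument for dual varieties.

Let $U\subset\G$ be irreducible, and let $S$ be the identity component of its stabilizer. The
action $(x,c)\mapsto(sx,s^{-1}c)$ of $S$ on $\Omega$ preserves the functions $y_i$. So $L$ and
$\calH$ are equivariant, and $D_U$ is invariant. The \demph{reduced Euler discriminant} is
$D_U/S\subset\check\G/S$.

\begin{theorem}\label{Th:limit}
Suppose that $U$ has codimension at least two and is not a coset of a subtorus of codimension
two. Then no nonempty fiber of the argument map on $D_U/S$ is compact. Consequently, the closed
coamoeba of $D_U/S$ equals its phase limit set.
\end{theorem}

\begin{proof}
Let $k:=\dim S$. Then $k\leq n$, with equality only when $U$ is a coset of $S$. So our hypothesis
implies that $N-k\geq3$. Let $S_+\simeq\R^k$ be the group of positive points of $S$.

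Fix $\theta$, and let $M\subset\check\G$ be the fiber of $\Arg$ over $\theta$. We identify $M$
with the open simplex whose vertices are $e^{\sqrt{-1}\theta_i}\be_i$. For $x\in\G$, the set
$M\cap x^\perp$ is empty, or it is the intersection of $M$ with an affine subspace of codimension
one or two. In codimension two, $\langle\,\cdot\,,x\rangle$ is a homotopy equivalence from
$M\sm x^\perp$ to $\C^*$, and $R\Gamma_c(M\sm x^\perp,L)=0$ as in the proof of
Theorem~\ref{Th:cycle}. In the other cases $M\sm x^\perp$ consists of one or two convex open
sets. Thus $Rp_!(L|_{q^{-1}(M)})=\calK[-N]$ for an $S_+$-equivariant sheaf $\calK$ on $\G$, and
\[
   R\Gamma_c(M,\calH)\ =\ R\Gamma_c(\G,F\otimes\calK)[-N]\,.
\]
The cohomology sheaves of $F\otimes\calK$ lie in degrees at least $-n$, and they are constant on
the orbits of $S_+$. Pushing forward to $\G/S_+$ raises degrees by $k$. So $H^j_c(M,\calH)=0$
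for $j<N-n+k$.

The quotient $\overline M:=M/S_+\simeq\R^{N-k}$ is a fiber of the argument map of $\check\G/S$,
and every fiber arises in this way. The sheaf $\calH|_M$ is pulled back from a sheaf
$\overline\calH$ on $\overline M$. Since $N-n\geq2$,
\[
   H^1_c(\overline M,\overline\calH)\ =\ H^{k+1}_c(M,\calH)\ =\ 0\,.
\]
Hence every germ at infinity of a section of $\overline\calH$ comes from a global section.

Suppose that $(D_U\cap M)/S_+$ is compact. Outside a large ball, $\overline\calH$ is a local
system of rank $d_U$. It is trivial there, as $N-k\geq3$. So $\dim H^0(M,\calH)\geq d_U$. Since
$\calH=j_*V$, a section of $\calH$ over a connected open set is determined by its germ at any
one point. The support of a section of $\calH|_M$ is therefore both open and closed, and
$H^0(M,\calH)$ injects into every stalk. Thus $d_U(c)=d_U$ for all $c\in M$, which means that
$D_U\cap M$ is empty.
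\end{proof}

Neither exception may be removed. In each, $D_U/S$ can be a plane curve with a two-dimensional
coamoeba, whereas the phase limit set of a curve is one-dimensional.

We return to an arbitrary irreducible variety $X\subsetneq\P^N$ of dimension $n$ and defect
$\delta$. Let $Y\subset\C^{N+1}$ be the cone over $X^\vee$. The next proof adapts the argument by
which Chern and Kuiper~\cite{CK} studied the second fundamental form of a compact submanifold at
a farthest point.

\begin{theorem}\label{Th:Caratheodory}
Let $E\subset\C^{N+1}$ be a real affine subspace. If\/ $Y\cap E$ has a compact connected
component, then $\dim E\leq n+\delta+2$. Consequently, if the convex hull of a subset of\/
$\C^{N+1}$ meets $Y$, then so does the convex hull of at most $n+\delta+3$ of its points.
\end{theorem}

\begin{proof}
Let $Q$ be a compact component, and choose a compact neighborhood $\Delta$ of $Q$ in $\C^{N+1}$
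with $\Delta\cap Y\cap E=Q$. Fix $o\in E$ and write $w-o=w'+w''$, with $w'$ parallel to $E$ and
$w''$ orthogonal to it. Then $|w''|$ is bounded away from zero on $Y\cap\partial\Delta$. For
large $t$, the function $g(w):=|w'|^2-t|w''|^2$ is thus at most $-1$ on $Y\cap\partial\Delta$,
while it is nonnegative on $Q$. So for every small real linear form $\ell$, the function $g+\ell$
has a local maximum on $Y$.

We claim that for general $\ell$, every local maximum is a smooth point of $Y$. At a local
maximum $w$, the differential of $g+\ell$ is nonpositive on the tangent cone of $Y$. That cone
is a complex cone of dimension $\dim Y$~\cite{Whitney}, so the differential vanishes on its span.
For a given $w$, this confines $\ell$ to an affine space of real dimension at most
$2(N+1-\dim Y)$. The semialgebraic set of pairs $(w,\ell)$ in which $w$ is a singular local
maximum therefore has dimension at most $2N$. As $\ell$ ranges over a space of dimension
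$2N+2$, the claim follows.

Let $w$ be a smooth local maximum. The differential of $g+\ell$ at $w$ is $\real\xi$, where $\xi$
is a complex linear form vanishing on $T_wY$. Let $h$ be the second fundamental form of $Y$ in
the direction $\xi$. This is the complex quadratic form on $T_wY$ with
$h(\gamma'(0))=\xi(\gamma''(0))$ for holomorphic curves $\gamma$ in $Y$ with $\gamma(0)=w$.
The map $(w,\xi)\mapsto\xi$ on the conormal bundle has differential of rank $\delta+1+\rank h$.
By biduality~\cite[Ch.~1]{GKZ}, its image lies in the cone over $X$, which has dimension $n+1$.
Thus
\[
   \rank h\ \leq\ n-\delta\,.
\]

Let $E'$ be the real space of vectors in $T_wY$ that are parallel to $E$. It has dimension at
least $\dim E-2(\delta+1)$. For $v\in E'$, the second derivative test gives
$2|v|^2+\real h(v)\leq0$. The Gram matrix $G$ of $h$ on a real basis of $E'$ is therefore a
complex symmetric matrix with negative definite real part. It is invertible, since
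$\real(\overline u^{\,T}Gu)=\overline u^{\,T}(\real G)u<0$ for all complex vectors $u\neq0$.
Hence $\dim E-2(\delta+1)\leq\rank h\leq n-\delta$, which is the first statement.

For the second, take a minimal subset whose convex hull meets $Y$. By Carath\'eodory's theorem it
is affinely independent, and by minimality $Y$ misses the boundary of the simplex it spans. The
first statement then applies to the affine span of that simplex.
\end{proof}

For a subset $I\subset\{0,\dotsc,N\}$ and a homogeneous polynomial $f$, let $f_I$ be obtained by
setting the variables outside $I$ to zero. The \demph{prism} over the closed coamoeba of $f_I$ is
its preimage in $\T^N$ under the projection to the coordinates in $I$.

\begin{corollary}\label{C:prisms}
If $N-n\geq\delta+3$, then the closed coamoeba of $X^\vee$ equals its phase limit set.
If $N-n\geq2$ and $X^\vee$ is a hypersurface $f=0$ containing no coordinate point, then its
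closed coamoeba is the union of the prisms over the closed coamoebas of the $f_I$ with
$|I|=n+3$.
\end{corollary}

\begin{proof}
The fiber of the argument map of $X^\vee$ over $\theta$ is the intersection of $Y$ with the open
$N$-simplex $M$ whose vertices are $e^{\sqrt{-1}\theta_i}\be_i$. When $N>n+\delta+2$, it is
empty or noncompact, by Theorem~\ref{Th:Caratheodory}. This proves the first statement.

For the second, we claim that $\theta$ lies in the closed coamoeba of $f$ if and only if $f$ has a
zero in the closure of $M$. One direction follows by compactness. For the other, let $c$ be such
a zero, with support $J$. Since $f_J\neq0$, there is a complex line through $c$ in $\C^J$ on which
$f$ does not vanish identically. Translate this line by
$t\sum_{i\notin J}e^{\sqrt{-1}\theta_i}\be_i$ with $t>0$. By Hurwitz's theorem, the translates
contain zeroes of $f$ that converge to $c$ as $t\to0$. Their arguments converge to $\theta$,
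which proves the claim. The claim applies equally to each $f_I$. By
Theorem~\ref{Th:Caratheodory}, $f$ has a zero in the closed simplex if and only if it has one in
a closed face with $n+3$ vertices.
\end{proof}

\begin{example}
These bounds are sharp for $\delta=0$. For $n=0$, the bound $3$ is Carath\'eodory's bound in the
plane. For $n\geq1$, let $N=n+2$ and let $Y$ be the quadric
\[
   u_1^2+\dotsb+u_{n+1}^2\ =\ (u_0+\sqrt{-1}\,u_{n+2})^2\,.
\]
It is the cone over the dual of a smooth quadric $X$ of dimension $n$ lying in a hyperplane. The
real points of $Y$ with $u_0=1$ form the unit sphere in the hyperplane $u_{n+2}=0$. Choose a
simplex in the real affine space $u_0=1$ that contains this sphere in its interior. It has $n+3$
vertices, and none of its proper faces meets $Y$. Now take these vertices as the basis
$\be_0,\dotsc,\be_N$. Then $\theta=0$ lies in the coamoeba of $X^\vee$. It does not lie in the
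phase limit set, since a sequence in $X^\vee$ going to infinity in $\check\G$ with arguments
tending to $0$ would accumulate on the boundary of the simplex.
\end{example}

\end{document}
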